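# Real energies in imaginary wells of arbitrary shape

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider $\mathcal{PT}$ symmetric potentials which vanish on an interval and whose imaginary part stays away from zero at infinity, where the real part is bounded below. We prove that, whatever the shape of the walls, there are infinitely many bound states with real energies, asymptotically at least as dense as in the infinitely deep Hermitian well. For walls of fixed sign we bound every level independently of the walls. We also find the exact minimal number of real levels when the flat bottom shrinks to a zero of finite order.

## 1 Introduction

The reality of the spectrum of $V(x)=ix^3$, conjectured by Bessis and Zinn-Justin and studied by Bender and Boettcher [1], was proved by Dorey, Dunning and Tateo [2]. Shin extended it to classes of polynomials [3], and Ramond recently counted the levels of all the odd monomials exactly [4]. These proofs rely on the analyticity of the potential. So does the proof by Eremenko and Gabrielov that only finitely many levels of $-(ix)^\nu$ are real for $1<\nu<2$ [5].

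Znojil [6] replaced $ix^3$ by the square well which equals $iT^2\operatorname{sgn}x$ for $|x|>\pi$ and vanishes inside. He found infinitely many real levels. They obey $(N+1/2)^2/4\le E_N\le (N+1)^2/4$ and tend to the Hermitian ones as $T\to\infty$. Related solvable wells were treated by Lévai and Kovács [7] and by Ahmed and Kumar [8].

Other non-analytic potentials behave differently. The step $i\operatorname{sgn}x$ has no bound states [9], and Bender, Hook and Mead found numerically that $ix|x|$ has a single real level [10]. The general criteria known to us concern perturbative, semiclassical or strong-coupling regimes [11, 12].

We intend to show that the infinity of real levels in [6] requires neither solvability, nor regularity, nor a special size of the coupling. It follows from the flat bottom of the well (Result 1). The coupling-independent upper bound and the Hermitian limit also extend to general walls (Results 2 and 5). In the absence of a flat bottom, the order of the zero of $V$ at the origin determines how many real levels must exist (Results 3 and 4).

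The guiding idea is the Sturm–Hurwitz principle that a signal without low frequencies must oscillate, proved for Fourier integrals by Eremenko and Novikov [13]. We adapt two classical devices reviewed there: the argument principle, and multiplication by a polynomial with prescribed sign changes. Our signal is a reflection amplitude, which depends nonlinearly on $V$ and which we control only in a quadrant.

## 2 Model

We study
$$
-\psi''+V\psi=E\psi,\qquad \psi\in L^2(\mathbb R),\qquad V(-x)=\overline{V(x)},
\tag{1}
$$
with locally integrable $V$. We always assume:

**(A)** There are $X,\delta>0$ and $c\ge0$ such that $\operatorname{Im}V\ge\delta$ and $\operatorname{Re}V\ge-c$ for $x\ge X$.

On $(0,X)$ the potential may be any integrable complex function. Some results need, in addition, a sign condition with a parameter $0<\alpha\le1$:

**(B$_\alpha$)** For $x>0$, either $V(x)=0$ or $0\le\arg V(x)\le\pi\alpha/2$.

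The weakest case is (B$_1$). It covers all imaginary wells $V=iW$ with $W$ odd and non-negative for $x>0$. We denote by $a\in[0,X]$ the largest number such that $V=0$ almost everywhere on $(-a,a)$.

Let us construct the solution which decays at $+\infty$. For $\operatorname{Im}E<\delta$ put
$$
t[u]=\int_X^\infty\big(|u'|^2+(V-E)|u|^2\big),\qquad \|u\|_V^2=\int_X^\infty\big(|u'|^2+|V||u|^2\big).
$$
By (A), $\operatorname{Re}t[u]+L\operatorname{Im}t[u]\ge\|u\|_V^2$ for large $L$, locally uniformly in $E$. The Lax–Milgram lemma gives a unique solution $\psi(x,E)$ with $\psi(X)=1$ and $\|\psi\|_V<\infty$. It is holomorphic in $E$, and we continue it to $x\ge0$.

Every solution $u\in L^2(X,\infty)$ is a multiple of $\psi$. Indeed, multiply the equation by $\eta^2\bar u$, where $\eta$ is a cut-off with $\eta(X)=1$ and $|\eta'|\le1$. This gives
$$
\int_X^\infty\eta^2\big(|u'|^2+|V||u|^2\big)\le C+C\|\eta u'\|_2\|u\|_2 ,
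$$
so that $\|u\|_V<\infty$.

Since $\psi'\bar\psi$ is integrable, integration by parts yields
$$
-\psi'(x)\overline{\psi(x)}=\int_x^\infty\big(|\psi'|^2+(V-E)|\psi|^2\big).
\tag{2}
$$

## 3 Matching conditions at $x=0$

The solution which decays at $-\infty$ is $\overline{\psi(-x,\bar E)}$. The energies in the strip $|\operatorname{Im}E|<\delta$ are therefore the zeros of the holomorphic function
$$
D(E)=\psi'(0,E)\overline{\psi(0,\bar E)}+\psi(0,E)\overline{\psi'(0,\bar E)} .
$$
For real $E$ it equals $2\operatorname{Re}(\psi'\bar\psi)(0)$. By (2) it is negative for large negative $E$, because a potential in $L^1(0,X)$ is infinitesimally form-bounded. Under (B$_1$) it is negative for all $E\le0$.

The distinct real energies thus form a sequence $E_0<E_1<\dots$ without finite accumulation points. So far it could be empty. Let $\mathcal N(K)$ be the number of its members below $K^2$.

Write $E=-s^2$, with $s=\sigma+ik\neq0$ in the closed first quadrant $Q$. We introduce the logarithmic derivative and the reflection amplitude,
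$$
M=-\frac{\psi'}{\psi},\qquad r(x,s)=\frac{\psi'+s\psi}{\psi'-s\psi}=\frac{M-s}{M+s},\qquad r(s)=r(0,s).
$$
On the imaginary axis,
$$
\operatorname{Im}r(ik)=\frac{k\,D(k^2)}{|\psi'(0)-ik\psi(0)|^2}.
\tag{3}
$$
Hence, wherever $r$ is finite, $k^2$ is a bound-state energy if and only if $r(ik)$ is real.

If $\operatorname{Re}V$ and $\operatorname{Im}V$ are non-negative on $[x,\infty)$, the imaginary part of (2) is positive, so that $\psi(x)\ne0$. Moreover,
$$
|\psi(x)|^2\operatorname{Re}(M\bar s)=\int_x^\infty\Big(\sigma|\psi'|^2+\big(\sigma|s|^2+\operatorname{Re}(V\bar s)\big)|\psi|^2\Big)\ge0,
\tag{4}
$$
which means that $|r(x,s)|\le1$.

Finally, every solution of the differential equation satisfies
$$
\big[(\psi'\pm s\psi)e^{\mp sx}\big]'=V\psi\,e^{\mp sx}.
\tag{5}
$$
This gives the Riccati equation $\partial_xr=2sr-V(1-r)^2/2s$ or, for $x\le y$,
$$
r(x,s)=r(y,s)e^{-2s(y-x)}+\frac1{2s}\int_x^yV(t)\,\big(1-r(t,s)\big)^2e^{-2s(t-x)}dt .
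\tag{6}
$$

## 4 Energies

### 4.1 Density of the real levels

In this subsection we assume only (A) and $a>0$. Put $b=X+1$ and $J=\int_0^b|V|$.

**Upper bound on $r$.** Apply (4) at $x=b$ to the potential $V+c$, with $s$ replaced by $\sqrt{s^2-c}\in Q$. This gives $|\arg(M/s)|\le\pi/2+o(1)$ as $s\to\infty$ in $Q$. Hence $|r(b,s)|\le2$ for $|s|\ge s_0$, where we may take $s_0>8J$.

As long as $|r|\le3$ on $[x,b]$, equation (6) gives $|r(x,s)|\le2+8J/|s|<3$. By continuity, $|r|<3$ on all of $[0,b]$. Thus $r(s)$ is holomorphic near every $s\in Q$ with $|s|\ge s_0$, and there
$$
|r(s)|=|r(a,s)|\,e^{-2a\sigma}\le3e^{-2a\sigma}.
\tag{7}
$$

**Exactness of the exponent.** Let $u$ be the solution with the same Cauchy data at $b$ as $e^{-sx}$, and let $r_b=(u'+su)/(u'-su)$. Since $r_b(b,s)=0$, the same argument gives $|r_b|<3$. The difference $d=r-r_b$ solves
$$
\partial_xd=\Big(2s+\frac{V}{2s}(2-r-r_b)\Big)d ,
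$$
whence
$$
|r(s)-r_b(0,s)|\le4e^{-2b\sigma}.
\tag{8}
$$

We use the transformation operator [14, Sec. 3.1],
$$
u(x)=e^{-sx}+\int_x^{2b-x}A(x,t)e^{-st}dt .
$$
The kernel $A$ is bounded and independent of $s$. Its construction by successive approximations does not use the reality of $V$. The upper sign in (5) gives
$$
(u'+su)(0)=-\int_0^bF(y)e^{-2sy}dy,\qquad F(y)=V(y)+2\int_0^yV(x)A(x,2y-x)\,dx .
$$
The lower sign, together with $u=-(u'-su)(1-r_b)/2s$, gives
$$
(u'-su)(0)=-2s\exp\Big(\frac1{2s}\int_0^bV(1-r_b)\Big)=-2s\,(1+o(1)).
$$

The function $F$ vanishes on $(0,a)$. If it vanished on a longer interval, so would $V$, by Gronwall's inequality. (This is the mechanism of local inverse uniqueness, cf. [15].) Hence $a$ is the left end of the support of $F$. For such a function $F\in L^1(0,b)$, the Ahlfors–Heins theorem [16, Secs. 6.9 and 7.2] gives
$$
\lim_{K\to\infty}\frac1K\log\Big|\int_0^bF(y)\exp(-2Ke^{i\theta}y)\,dy\Big|=-2a\cos\theta
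$$
for almost every $\theta\in(0,\pi/2)$. Fix one such $\theta$ and set
$$
v_K(s)=\frac1K\log\Big|\tfrac13e^{2aKs}\,r(Ks)\Big| .
$$
Because $b>a$, the error in (8) is negligible, and $v_K(e^{i\theta})\to0$.

Take $0<\varepsilon<\min(1/4,\sin\theta)$. For large $K$, (7) shows that $v_K$ is subharmonic and non-positive in $Q+i\varepsilon$. Let $h$ map the interior of this quadrant conformally onto the unit disc, with $h(e^{i\theta})=0$. The sub-mean-value inequality in the disc reads
$$
\iint_{Q+i\varepsilon}|v_K|\,|h'|^2\le\pi|v_K(e^{i\theta})| .
$$
On the rectangle $\Pi=\{0\le\sigma\le1,\ 2\varepsilon\le k\le1\}$, the factor $|h'|$ is bounded away from zero. Therefore
$$
v_K\to0\quad\text{in }L^1(\Pi).
\tag{9}
$$

**Rotation of the phase.** For $k\ge s_0$ write $r(ik)=\varrho(k)e^{-i\phi(k)}$ with real-valued analytic $\varrho$ and $\phi$. We allow $\varrho$ to change sign at the zeros of $r$. Away from these zeros, $\phi'(k)=-\operatorname{Re}(\partial_sr/r)(ik)$. By (3), each $k$ with $\phi(k)\in\pi\mathbb Z$ gives a real energy.

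Choose a smooth function $\eta=\eta_1(\sigma)\eta_2(k)\ge0$ supported in $\Pi$, with $\eta_1=1$ near $\sigma=0$. Let $\eta_2$ increase from 0 to 1 on $[2\varepsilon,3\varepsilon]$, remain 1 up to $1-\varepsilon$, and decrease to 0 on $[1-\varepsilon,1]$.

Apply Green's formula in the half-plane $\sigma>0$. An interior zero of $r(Ks)$ contributes $2\pi\eta/K$ and a zero on the axis contributes $\pi\eta/K$, in both cases with multiplicity. Dropping these non-negative terms, we get
$$
\iint v_K\,\Delta\eta\ \ge\ \int\eta_2(k)\,\partial_\sigma v_K(ik)\,dk=\int\eta_2(k)\big[2a-\phi'(Kk)\big]dk .
$$
The left side tends to zero by (9). After an integration by parts,
$$
-\int\eta_2'(k)\,\phi(Kk)\,dk\ \ge\ 2a(1-4\varepsilon)K-o(K).
$$
The integral is the difference of two weighted means of $\phi$ on $[2\varepsilon K,K]$. On this interval the continuous function $\phi$ therefore passes through at least $2a(1-4\varepsilon)K/\pi-o(K)$ different multiples of $\pi$. Letting $\varepsilon\to0$, we arrive at our main conclusion.

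**Result 1.** *Every potential with property* (A) *and $a>0$ has infinitely many bound states with real energies, and*
$$
\liminf_{K\to\infty}\frac{\mathcal N(K)}K\ge\frac{2a}\pi,\qquad\text{that is,}\qquad\limsup_{N\to\infty}\frac{E_N}{N^2}\le\frac{\pi^2}{4a^2}.
$$

The constant is optimal, since the square well of [6] attains it.

### 4.2 A bound independent of the walls

From now on we assume (B$_\alpha$) as well, so that $|r(x,s)|\le1$ for all $x\ge0$. For the moment $a=0$ is allowed. For $\sigma>0$ define
$$
f(\sigma)=\inf_{x\ge0}\Big[e^{-2\sigma x}+\frac2\sigma\int_0^x|V(y)|e^{-2\sigma y}dy\Big]\le1 .
\tag{10}
$$
The infimum may be restricted to $x\ge a$. Hence $e^{2a\sigma}f(\sigma)$ is non-increasing. Equation (6) gives
$$
|r(s)|\le f(\operatorname{Re}s).
\tag{11}
$$

**The amplitude on the real axis.** For real $s=\sigma$ this estimate can be reversed. Write $\psi(x)/\psi(0)=e^{-\sigma x}\chi(x)$. Then (2) becomes
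$$
\zeta:=\frac{M(0)-\sigma}{2\sigma}=\frac1{2\sigma}\int_0^\infty\big(|\chi'|^2+V|\chi|^2\big)e^{-2\sigma y}dy .
$$
Thus $0<\arg\zeta\le\pi\alpha/2$, and $r=\zeta/(1+\zeta)$ satisfies
$$
r(\sigma)\neq0,\qquad 0<\arg r(\sigma)<\pi\alpha/2 .
\tag{12}
$$

Put $\ell=\operatorname{Re}\zeta+\operatorname{Im}\zeta$, and let $x$ be the first point at which $|\chi|=2/3$. The Schwarz inequality gives
$$
\frac19\le\frac{e^{2\sigma x}}{2\sigma}\int_0^x|\chi'|^2e^{-2\sigma y}dy .
$$
Since $\operatorname{Re}V+\operatorname{Im}V\ge|V|$, it follows that
$$
\ell\ge\frac19e^{-2\sigma x}+\frac2{9\sigma}\int_0^x|V|e^{-2\sigma y}dy\ge\frac{f(\sigma)}9 .
$$
If there is no such point, the bound $\ell\ge f/9$ follows by letting $x\to\infty$ in (10). Consequently
$$
\operatorname{Re}r(\sigma)+\operatorname{Im}r(\sigma)=\frac{|\zeta|^2+\ell}{|1+\zeta|^2}\ge\frac\ell{1+\ell}\ge\frac{f(\sigma)}{10}.
\tag{13}
$$
After cross-multiplication, the first inequality here is just $2(\operatorname{Im}\zeta)^2\ge0$.

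**A contour inequality.** Suppose that $\mathcal N(K)\le N$. By (3), $\operatorname{Im}r(ik)$ is negative for small $k>0$ and changes sign at no more than $N$ points $k_j\in(0,K)$. With $P(s)=\prod_j(s^2+k_j^2)$ we have
$$
P(ik)\operatorname{Im}r(ik)\le0,\qquad0<k<K .
$$
For $m>0$ and $0<\beta\le2-\alpha$, integrate
$$
\Phi(s)=e^{i\pi\beta/2}s^{3-\beta}(s^2+K^2)^mP(s)\,r(s)
$$
around the quarter-disc $Q\cap\{|s|\le K\}$. On the imaginary axis,
$$
\operatorname{Im}\int_0^{iK}\Phi\,ds=\int_0^Kk^{3-\beta}(K^2-k^2)^mP(ik)\operatorname{Im}r(ik)\,dk\le0 .
$$
By Cauchy's theorem, $\operatorname{Im}\int_0^K\Phi\,ds$ is therefore at most the integral of $|\Phi|$ over the arc.

On the arc $s=Ke^{i\theta}$ we have $|P(s)|\le P(K)$ and $|s^2+K^2|=2K^2\cos\theta$. On the segment $s=Kt$, $0<t\le1$, we have $P(s)\ge t^{2N}P(K)$ and $s^2+K^2\ge K^2$. Moreover,
$$
R_\beta(\sigma):=\operatorname{Im}\big[e^{i\pi\beta/2}r(\sigma)\big]>0
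$$
by (12). Using (11) and cancelling $K^{4-\beta+2m}P(K)$, we obtain
$$
\int_0^1t^{2N+3-\beta}R_\beta(Kt)\,dt\le\frac\pi2\,S,\qquad S=\sup_{0<t\le1}(2t)^mf(Kt)\in(0,\infty).
\tag{14}
$$

**Choice of the parameters.** Let $a>0$ and take
$$
K=\frac{9(N+3)}a,\qquad\beta=\frac12,\qquad q=2N+\frac72,\qquad m=\frac{aK}2>q .
$$
Suppose again that $\mathcal N(K)\le N$. By (13), $R_{1/2}\ge f/(10\sqrt2)$. Since $f$ is non-increasing, (14) implies
$$
t^qf(Kt)\le5\sqrt2\,\pi qS,\qquad0<t\le1 .
$$
Both $t^me^{-2aKt}$ and $e^{2aKt}f(Kt)$ are non-increasing for $t\ge1/4$. Thus $S$ equals the supremum over $t\le1/4$, where $(2t)^m\le2^{2q-m}t^q$. It follows that $1\le5\sqrt2\,\pi q\,2^{2q-m}$, that is,
$$
64\cdot2^{N/2}\le5\pi\,(2N+7/2).
$$
This is false for $N=0$, where the right side is below 55. It is false for $N=1$, where the left side exceeds 90 and the right side is below 87. At each further step the left side grows by the factor $\sqrt2$ and the right side by at most $15/11<\sqrt2$. Hence $\mathcal N(K)>N$ for every $N$.

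**Result 2.** *Under* (A) *and* (B$_1$) *with $a>0$, whatever the shape and height of the walls,*
$$
0<E_N<\frac{81\,(N+3)^2}{a^2},\qquad N=0,1,2,\dots
$$

### 4.3 Wells without a flat bottom

Suppose only that, for some $p\ge0$,
$$
\int_0^x|V|=o(x^{p+1}),\qquad x\to0^+ .
\tag{15}
$$
Taking $x=1$ in (10) and integrating by parts, we get $f(\sigma)=o(\sigma^{-p-2})$ as $\sigma\to\infty$.

Assume that the total number $N$ of real levels is finite. Then (14) holds for all $K$, and we use it with $\beta=2-\alpha$ and $m=p+3$. For $K\ge1$ its left side is
$$
K^{-2N-2-\alpha}\int_0^K\sigma^{2N+1+\alpha}R_\beta(\sigma)\,d\sigma\ \ge\ C\,K^{-2N-2-\alpha},\qquad C>0 .
$$
On its right side,
$$
S=K^{-p-3}\sup_{\sigma\le K}(2\sigma)^{p+3}f(\sigma)=o(K^{-p-2}).
$$
Therefore $2N+\alpha>p$. If $V=O(|x|^p)$ with $p>0$, then (15) holds for every smaller exponent, and $2N+\alpha\ge p$.

**Result 3.** *Assume* (A) *and* (B$_\alpha$). *Under* (15) *there are more than $(p-\alpha)/2$ real levels. If $V=O(|x|^p)$ at the origin, $p>0$, there are at least $\lceil(p-\alpha)/2\rceil$ of them. If $V$ vanishes at the origin to infinite order, there are infinitely many.*

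We note three special cases.

- Every imaginary well with (A), (B$_1$) and $V=o(x)$ has a real level. The condition cannot be relaxed to $O(x)$, since $ix$ has no eigenvalues.
- The potentials $(ix)^\alpha|x|^\tau$ of [10], with $0<\alpha\le1$ and $\tau>0$, have at least $\lceil\tau/2\rceil$ real levels. For $ix|x|$ this equals the number computed there.
- For $1<\nu<2$, the reflected potential $-(ix)^\nu$ has $\alpha=2-\nu$ and $p=\nu$. It therefore keeps a real level throughout this range, as observed numerically in [1].

## 5 Real levels in the weak coupling regime

Shallow wells show that the count in Result 3 is exact. Fix $p>0$ and $0<\alpha\le1$. For $x>0$ put
$$
V=\gamma\,w(x),\qquad\gamma=ge^{i\pi\alpha/2},\qquad w(x)=\frac1{\Gamma(p)}\int_0^xy^{p-1}e^{-y}dy ,
$$
with small $g>0$. Conditions (A) and (B$_\alpha$) hold. The function $w$ extends holomorphically to the sector $\Sigma=\{|\arg x|<\pi/3\}$, where $|w|\le C|x|^p$ and $|w-1|\le Ce^{-\operatorname{Re}x/2}$.

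Let $\omega=e^{-i\pi/4}$ and $\kappa^2=s^2+\gamma$, with $\operatorname{Re}(\kappa\omega)\ge0$. Then $e^{-\kappa x}\chi(x)$ solves the differential equation in $\Sigma$ provided that
$$
\chi(x)=1+\gamma\int_x^{x+\omega\infty}\frac{1-e^{-2\kappa(y-x)}}{2\kappa}\,(w(y)-1)\,\chi(y)\,dy .
$$
The modulus of the fraction is at most $\min(|y-x|,1/|\kappa|)$. For small $g$, iteration therefore converges among bounded holomorphic functions continuous on $\overline\Sigma$. Uniformly in $x$ and $\kappa$, it gives
$$
\chi=1+O\Big(\frac g{1+|\kappa|}\Big),\qquad\chi'=O(g).
$$
For $s=ik$ with $k\ge0$ we take $\kappa$ in the open first quadrant. The solution then decays on the positive axis, and the real energies $k^2$ are given by the zeros of $\operatorname{Re}M$ at $x=0$.

**Small $k$.** We have $M=\kappa+O(g)$ and
$$
\operatorname{Re}\kappa=\frac{\operatorname{Im}\gamma}{2\operatorname{Im}\kappa}\ge\frac{g\sin(\pi\alpha/2)}{2\sqrt{k^2+g}} .
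$$
Hence there are no zeros in $[0,k_0]$ if $k_0$ is small enough and $g\le k_0^2$. We fix such a $k_0$, also requiring $p\arctan2k_0<\pi\alpha/2$.

**The remaining $k$.** Let $k$ be complex, with $|k|\ge k_0/2$ and $|\arg k|\le\pi/8$, and let $s=ik$. For small $g$ the construction is holomorphic in $k$. Here $\kappa=s+O(g/|k|)$ and $\operatorname{Re}(s\omega)\ge|k|\cos(3\pi/8)$. Integrating (5) along the ray, we find
$$
M-s=\gamma\int_0^{\omega\infty}w(x)\,e^{-(s+\kappa)x}\frac{\chi(x)}{\chi(0)}\,dx=\gamma\Big[\frac1{2s(1+2s)^p}+O\big(g|k|^{-p-2}\big)\Big].
$$
For real $k\ge k_0$ this gives
$$
\frac{\operatorname{Re}M}g=\frac{\sin(\pi\alpha/2-p\arctan2k)}{2k\,(1+4k^2)^{p/2}}+O\big(gk^{-p-2}\big).
$$

For large $k$ the modulus of the first term exceeds a positive multiple of $k^{-p-2}$, so there are no zeros there when $g$ is small. On bounded intervals, Cauchy's estimate shows that the remainder tends to zero in $C^1$ as $g\to0$.

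The zeros of the first term are simple. They are given by $p\arctan2k=\pi\alpha/2+j\pi$, with integers $0\le j<(p-\alpha)/2$. For small $g$ the well thus has exactly $\lceil(p-\alpha)/2\rceil$ real levels.

**Result 4.** *For every $p>0$ and $0<\alpha\le1$, the least number of real levels among the potentials with* (A), (B$_\alpha$) *and $V=O(|x|^p)$ at the origin is exactly $\lceil(p-\alpha)/2\rceil$.*

## 6 Real levels in the strong coupling regime

The opposite limit needs only a standard large-coupling argument. Let $V=gV_1$, where $V_1$ satisfies (A) and (B$_1$) with $a>0$ and is non-zero almost everywhere outside $(-a,a)$. Put
$$
I[u]=\int_a^\infty\big(|u'|^2+g|V_1||u|^2\big),\qquad\mu(g)=\inf_{u\neq0}\frac{I[u]}{\|u\|^2},
$$
with norms in $L^2(a,\infty)$ and no boundary condition at $a$.

We claim that $\mu(g)\to\infty$ as $g\to\infty$. Otherwise there would be normalized functions $u_n$, bounded in $H^1$, with $\int|V_1||u_n|^2\to0$. By (A), their mass beyond $X$ would tend to zero. A subsequence would then converge uniformly on $[a,X]$ to a normalized function annihilated by $V_1$, which is impossible.

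Let $|E|\le\Lambda$, and let $g$ be so large that $g\delta>\Lambda$ and $\mu\ge4\Lambda$. Adding the real and imaginary parts of (2) at $x=a$, we get
$$
\sqrt2\,|\psi'(a)\psi(a)|\ge\tfrac12I[\psi]\ge\tfrac12\sqrt\mu\,\|\psi'\|\,\|\psi\|\ge\tfrac14\sqrt\mu\,|\psi(a)|^2 .
$$
In particular $\psi'(a)\ne0$. In the normalization $\psi'(a)=-1$ we have $\psi(a)\to0$ uniformly in $E$. With $E=k^2$ it follows that
$$
\psi(x)\to\frac{\sin k(a-x)}k\quad\text{on }[0,a],\qquad D(E)\to-\frac{\sin2ka}k .
$$
The limit has simple zeros. By Hurwitz's theorem, a small disc around each of them eventually contains exactly one zero of $D$. This zero is real because $D(\bar E)=\overline{D(E)}$.

**Result 5.** *For these walls, all energies in any given bounded part of the complex plane are real when $g$ is large, and $E_N\to\pi^2(N+1)^2/4a^2$ for each $N$ as $g\to\infty$.*

## 7 Outlook

The infinity of real levels, their coupling-independent quadratic bound and their Hermitian limit were found in [6] for one solvable potential. All three hold for general walls. The density in Result 1 and the count in Result 3 are optimal, while we make no such claim for the constant 81 in Result 2. Its best value remains to be found.

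Our estimates bound the number of real levels from below and do not exclude additional complex pairs. They also use only the size of $V$ near the origin, so that for $ix^3$ itself they say much less than [2, 3, 4]. It would be interesting to know whether analyticity of $V$ on $(-a,a)$, combined with a singularity further out, can play the role of the flat bottom.
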